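\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\D}[2]{D(#1\,\|\,#2)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AND}{\ensuremath{\mathsf{AND}}}
\newcommand{\DISJ}{\ensuremath{\mathsf{DISJ}}}

\begin{document}

\title{Tight bounds on the informational complexity of AND\\
in the number-on-the-forehead model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Information-theoretic lower bounds for disjointness rest on a lower bound for
the one-bit function $\AND_k$. In the $k$-party number-on-the-forehead (NOF)
model, Lee, Leonardos, Saks and Wang showed that the conditional informational
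complexity of $\AND_k$, for constant error, lies between $\Omega(1/(k^24^k))$
and $O(1/2^k)$.

We close this exponential gap by improving both bounds. For every $k\ge2$ and
every error $0\le\delta<1/2$, the complexity is
$\Theta\bigl((1-2\delta)^2/(k2^k)\bigr)$, with absolute constants. For zero
error it is $(1+O(1/k))/(k2^{k-1})$ nats, and we also find the leading constant
when the error tends to $1/2$. The main tool is an inequality for the Hellinger
distances between the transcripts on the $k$ neighbors of the all-one input,
proved by assigning a martingale to each player. Finally, we use this
inequality to show that the direct-sum theorem of Bar-Yossef, Jayram, Kumar and
Sivakumar is false for private-coin NOF protocols with three or more players.

\bigbreak\noindent{\bf Keywords:}
informational complexity, number-on-the-forehead, Hellinger distance,
martingales, direct sum.
\end{abstract}

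\section{Introduction}
In the number-on-the-forehead (NOF) model of \cite{cfl83}, each of $k$ players
sees every input except his own. A central test for lower bound methods in this
model is the disjointness function $\DISJ_{n,k}$, the OR of $n$ copies of
$\AND_k$. Its deterministic complexity is $\Omega(n/4^k)$ \cite{ry15} and
$O(\log^2n+k^2n/2^k)$ \cite{gro94}. Sherstov \cite{she14} proved a randomized
lower bound of $\Omega(\sqrt n/(k2^k))$, and a linear bound is not known even
for three players.

In the number-in-the-hand (NIH) model, the corresponding question was settled
by information theory. Using the notion of information cost from \cite{cswy01},
Bar-Yossef, Jayram, Kumar and Sivakumar \cite{bjks04} proved a direct-sum
theorem that reduces disjointness to a single $\AND_k$. Their bound for
$\AND_k$ was improved in \cite{cks03}, and the optimal order $1/k$ was obtained
by Gronemeier \cite{gro09} and Jayram \cite{jay09}. Later work found the exact
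zero-error information complexity of $\AND_2$ \cite{bgpw13} and, for certain
distributions, of $\AND_k$ \cite{fhly19}. See also \cite{bo15,kj26}. The lower
bounds in these papers are for players who see only their own input.

Lee, Leonardos, Saks and Wang \cite{llsw14} studied the one-bit problem in the
NOF model. They considered the collection $\eta=\{\zeta_1,\dots,\zeta_k\}$, in
which $\zeta_j$ is uniform on the inputs whose $j$-th bit is zero. Measuring
information in nats, their result is
\[
\frac{1-2\sqrt{\delta(1-\delta)}}{k^2\,4^{k-1}}
\le\IC_{\eta,\delta}(\AND_k)\le O(2^{-k}).
\]
They also report similar lower bounds, for restricted settings, by Beame,
Hopkins, Hrube\v{s} and Rashtchian. We know of no later improvement on either
side.

In this work we determine the order of this quantity for all values of both
parameters. Write $\eps=1-2\delta$. Theorem~\ref{thm.main} says that for all
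$k\ge2$ and $0\le\delta<1/2$,
\[
\frac{\eps\ln(1+\eps)}{k\,(2^{k-1}+1)}
\le\IC_{\eta,\delta}(\AND_k)\le
\frac{2\eps^2}{1+\eps^2}\cdot\frac{k}{(k-1)^2\,2^{k-1}}.
\]
We then turn to the leading constant. Theorem~\ref{thm.constant} shows that
$k2^{k-1}\IC_{\eta,\delta}(\AND_k)$ has a limit $c(\delta)$ as $k\to\infty$,
that $c(0)=1$, and that $c(\delta)\sim2\eps^2$ as $\delta\to1/2$. For
intermediate $\delta$ we determine $c(\delta)$ only within a factor of $2.12$.

The argument of \cite{llsw14} goes through the Hellinger volume of $2^{k-1}$
distributions, and loses a factor of about $2^k$ in each of two steps. We work
instead with the $k$ inputs that have a single zero. When the zero is on the
forehead of player $j$, he behaves as on the all-one input. Hence a sequence of
bets on his messages that is fair on the all-one input remains fair, whatever
the other players do. We choose such bets for all players together, so that a
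concave function of the $k$ fortunes shows a fixed gain on \emph{every}
rejecting transcript. It follows that the $k$ transcript distributions cannot
all be close to each other.

The last section concerns the direct-sum theorem. It was observed in
\cite{llsw14} that its proof breaks down for private-coin NOF protocols. We
show that the statement itself fails. For every $k\ge3$ there is a collection
of product distributions on the zeroes of $\AND_k$ for which one copy of
$\AND_k$ costs $\Theta(\eps^2/k)$, while $\DISJ_{n,k}$ costs at most
$\ln(n+1)$.

Several of the ideas have precedents. Theorem~\ref{thm.spread} plays the role
that Jayram's Hellinger inequality \cite{jay09} plays in the NIH model, and
related comparisons of global and step-by-step distances go back to
\cite{kls86}. Executions with one honest player are studied in coin flipping
\cite{abdr04}, and the problem of blaming a player when a target is missed is
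studied in \cite{aghss22}. Proving a martingale inequality by means of a
special function is Burkholder's method \cite{bur84}. Our protocol for $\AND_k$
is a noisy NOF version of the buzzer protocol of \cite{bgpw13,fhly19}, and our
protocol for disjointness uses the missing-column idea of Grolmusz
\cite{gro94}.

\section{Preliminaries and notation}
\paragraph{Notation}
Throughout, $k\ge2$, $0\le\delta<1/2$ and $\eps=1-2\delta$. All implied
constants are absolute. For $z\in\{0,1\}^k$, let $S(z)=\{j\in[k]:z_j=0\}$. We
write $\one$ for the all-one input, $u_j$ for the input with $S(u_j)=\{j\}$,
and $I_j=\{z:z_j=0\}$. For a distribution $P$ on a finite set $\Omega$, we
regard $\sqrt P$ as a unit vector in the Euclidean space $\mathbb R^\Omega$.

\paragraph{Information theory}
Information is measured in nats; multiply by $\log_2e$ to obtain bits. Put
\[
\ell(a,b)=a\ln(a/b)-a+b,\qquad \phi(y)=\ell(y,1)=y\ln y-y+1,
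\]
with the usual conventions at zero. The divergence of $P$ from $Q$ is
$\D PQ=\sum_\omega\ell(P(\omega),Q(\omega))$. The function $\ell$ is convex and
homogeneous of degree one, and $\ell(a,b)$ is the divergence between Poisson
distributions with means $a$ and $b$. We use the chain rule, the data-processing
inequality, and the inequality $\sum_jI(Z_j;Y)\le I(Z_1,\dots,Z_k;Y)$ for
independent $Z_1,\dots,Z_k$ (see \cite{ct06}). We also need the following
standard estimates.

\begin{fact}\label{fact.div}
Let $P,Q,Q'$ be distributions on $\Omega$.
\begin{enumerate}
\item $\D PQ+\D P{Q'}\ge\|\sqrt Q-\sqrt{Q'}\|^2$. In particular,
$\D PQ\ge\|\sqrt P-\sqrt Q\|^2$.
\item $\D PQ\ge\E_Q[1-e^{-f}]-\E_P[f]$ for every $f:\Omega\to\mathbb R$.
\item If $P\le kQ$ pointwise, then $\D PQ\le(2+\ln k)\|\sqrt P-\sqrt Q\|^2$.
\end{enumerate}
\end{fact}
\begin{proof}
For the first two parts, apply $\ln x\ge1-1/x$ to $x=P/\sqrt{QQ'}$ and to
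$x=Pe^f/Q$, and average under $P$. For the third, the function
$t\mapsto\phi(t^2)$ and its derivative vanish at $1$, and its second derivative
is $4+4\ln t$. Hence $\phi(t^2)\le(2+\ln k)(t-1)^2$ for $0\le t\le\sqrt k$.
\end{proof}

\paragraph{Communication protocols}
A private-coin NOF protocol $\Pi$ is a finite rooted tree. Each internal node
$v$ is owned by a player. On input $z$ the owner chooses a child $v'$ with
probability $\pi_z(v'|v)$, and if the owner is player $j$, this probability does
not depend on $z_j$. The leaves are the transcripts, and each is labeled with an
output. We write $\Omega$ for the set of leaves, $T$ for the set of leaves with
output $1$, and $P_z$ for the distribution of the leaf $\Pi(z)$ reached on input
$z$. A $\delta$-error protocol errs with probability at most $\delta$ on every
input.

\paragraph{Informational complexity}
The information cost of $\Pi$ under an input distribution $\zeta$ is
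$C_\zeta(\Pi)=I(Z;\Pi(Z))$, where $Z\sim\zeta$. If
$P_\zeta=\E_{z\sim\zeta}P_z$, then for every distribution $Q$ on $\Omega$,
\begin{equation}\label{eq.ref}
\E_{z\sim\zeta}\D{P_z}Q=C_\zeta(\Pi)+\D{P_\zeta}Q\ge C_\zeta(\Pi).
\end{equation}
For a finite collection $\xi$ of input distributions, $C_\xi(\Pi)$ is the
average of $C_\zeta(\Pi)$ over $\zeta\in\xi$. We let $\IC_{\xi,\delta}(f)$ be
the infimum of $C_\xi(\Pi)$ over the $\delta$-error protocols for $f$, and use
the same notation for a single distribution. The letter $\eta$ always denotes
the collection $\{\zeta_1,\dots,\zeta_k\}$ with $\zeta_j$ uniform on $I_j$.

\paragraph{Remark}
One protocol must serve the whole collection. This is the usual conditional
informational complexity, and it is the quantity bounded in the proofs of
\cite{llsw14}. The definition printed there puts the minimum inside the average.
Read literally it would give zero, since for a fixed $j$ another player can
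begin by announcing $z_j$.

\section{A lower bound on the spread of the transcripts}
In this section $\Pi$ is a $\delta$-error protocol for $\AND_k$.

\begin{dfn}
The \emph{spread} of\/ $\Pi$ is
\[
V(\Pi)=\min_{r\in\mathbb R^\Omega}\sum_{j=1}^k\bigl\|\sqrt{P_{u_j}}-r\bigr\|^2
=k\biggl(1-\Bigl\|\frac1k\sum_{j=1}^k\sqrt{P_{u_j}}\Bigr\|^2\biggr).
\]
\end{dfn}

\begin{dfn}
A \emph{wager on player $j$} is a real function $g$ on the nodes of\/ $\Pi$ with
two properties. If $j$ owns $v$, then $g(v)=\sum_{v'}\pi_\one(v'|v)g(v')$. If
another player owns $v$, then $g(v')=g(v)$ for every child $v'$ of $v$.
\end{dfn}

\begin{fact}\label{fact.fair}
If $g$ is a wager on player $j$, then
$\sum_{\omega\in\Omega}P_{u_j}(\omega)g(\omega)=g(\mathrm{root})$.
\end{fact}
\begin{proof}
We have $\pi_{u_j}=\pi_\one$ at the nodes of player $j$, and $g$ does not change
at the other nodes. So $g$ is a martingale along the execution on $u_j$.
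\end{proof}

Let $p(v)$ be the probability of output $1$ when the protocol is started at $v$
on input $\one$. This is defined at every node, including those that input
$\one$ never reaches. It satisfies
\begin{equation}\label{eq.p}
p(v)=\sum_{v'}\pi_\one(v'|v)\,p(v'),\qquad p(\mathrm{root})\ge1-\delta,
\end{equation}
and on the leaves it is the indicator function of $T$.

\begin{lemma}[Wager lemma]\label{lemma.wager}
Suppose that $0<A\le B<1$ and $Ae^{-A}\le(1-\delta)Be^{-B}$. Then there are
positive wagers $g_1,\dots,g_k$ on players $1,\dots,k$, all equal to $1$ at the
root, such that at every leaf $\omega$,
\[
\sum_{j=1}^k\frac1{g_j(\omega)}\le k-A+B\,p(\omega).
\]
\end{lemma}
\begin{proof}
Let $M=A/p(\mathrm{root})$. Since $te^{-t}$ is strictly increasing on $[0,1]$,
\begin{equation}\label{eq.M}
M\le Be^{A-B}<e^{A-1}.
\end{equation}
For $g\in(0,\infty)^k$ define
\[
\Delta=A+\sum_i\Bigl(\frac1{g_i}-1\Bigr),\qquad
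\Phi=\Delta\prod_ig_i,\qquad
b_j=\frac1{g_j}-\Delta,\qquad
G_j=\prod_{i\ne j}g_i.
\]
Neither $b_j$ nor $G_j$ depends on $g_j$, and
\begin{equation}\label{eq.affine}
\Phi=(1-b_jg_j)\,G_j.
\end{equation}
Thus $\Phi$ is affine in each coordinate. The inequality $x\ge e^{1-1/x}$ gives
\begin{equation}\label{eq.prod}
\prod_ig_i\ge e^{A-\Delta},\qquad G_j\ge e^{A-1+b_j}.
\end{equation}
Let $K$ be the set of $g\in(0,\infty)^k$ with $\Delta<1$ and $b_i>0$ for all
$i$. We define $g(v)=(g_1(v),\dots,g_k(v))$ from the root down, so that
\[
g(v)\in K\quad\text{and}\quad\Phi(g(v))=Mp(v).
\]
Both conditions hold at the root, where $\Delta=\Phi=A$ and $b_i=1-A$.

Suppose they hold at a node $v$ owned by player $j$. Then $b_j>0$, and $G_j>M$
by (\ref{eq.M}) and (\ref{eq.prod}). For $t\in[0,M]$, let $\gamma(t)$ be
obtained from $g(v)$ by replacing its $j$-th coordinate with the positive number
\[
\frac{1-t/G_j}{b_j}.
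\]
By (\ref{eq.affine}), $\Phi(\gamma(t))=t$ and $\gamma(Mp(v))=g(v)$.

We claim that the whole segment $\gamma$ lies in $K$. Otherwise, by continuity,
it contains a point at which $\Delta=1$ or some $b_i=0$. In either case
(\ref{eq.affine}) and (\ref{eq.prod}) give $\Phi\ge e^{A-1}>M$ at that point, a
contradiction. We may therefore set $g(v')=\gamma(Mp(v'))$ for each child $v'$.
Only the $j$-th coordinate changes, and it is an affine function of $p(v')$. By
(\ref{eq.p}), the functions $g_1,\dots,g_k$ constructed in this way are wagers.

It remains to show that $\Delta\le Bp(\omega)$ at each leaf $\omega$. If
$p(\omega)=0$, then $\Phi=0$, so $\Delta=0$. If $p(\omega)=1$, then
$0<\Delta<1$ and
\[
\Delta e^{A-\Delta}\le\Phi=M\le Be^{A-B},
\]
so $\Delta\le B$.
\end{proof}

\begin{thm}\label{thm.spread}
If $0\le A\le1$, $B\ge0$ and $Ae^{-A}\le(1-\delta)Be^{-B}$, then
\[
V(\Pi)\ge A-\delta B.
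\]
\end{thm}
\begin{proof}
The case $A=0$ is trivial. Replacing $B$ by $\min\{B,1\}$ preserves the
hypothesis and strengthens the conclusion. If we decrease $A$ slightly, the
hypothesis becomes strict, and we can then decrease $B$ slightly as well. By
continuity we may thus assume $0<A,B<1$. The hypothesis now implies $A\le B$.

Take the wagers of Lemma~\ref{lemma.wager}, and put
$q=\bigl(\frac1k\sum_j\sqrt{P_{u_j}}\bigr)^2$. By the Cauchy--Schwarz
inequality, at each leaf,
\[
k^2q\le\Bigl(\sum_j\frac1{g_j}\Bigr)\Bigl(\sum_jg_jP_{u_j}\Bigr)
\le(k-A+Bp)\sum_jg_jP_{u_j}.
\]
Divide by $k^2(k-A+Bp)$ and sum over the leaves. Fact~\ref{fact.fair} gives
\[
\frac{q(\Omega\setminus T)}{k-A}+\frac{q(T)}{k-A+B}\le\frac1k.
\]
Multiplying by $k(k-A)$ and rearranging, we get
\[
k\,q(\Omega)\le k-A+\frac{kB}{k-A+B}\,q(T)\le k-A+B\,q(T).
\]
Finally $q\le\frac1k\sum_jP_{u_j}$, so $q(T)\le\delta$, and
$V(\Pi)=k-k\,q(\Omega)\ge A-\delta B$.
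\end{proof}

\begin{cor}\label{cor.kappa}
$V(\Pi)\ge\kappa(\delta)$, where
\[
\kappa(\delta)=\max\bigl\{\eps\ln(1+\eps),\;1-\delta-\sqrt{2\delta}\bigr\}
\ge\eps^2\ln2.
\]
\end{cor}
\begin{proof}
For the first bound take $A=\ln(1+\eps)$ and $B=2A$. Since
$2(1-\delta)=e^A$, the hypothesis of Theorem~\ref{thm.spread} holds with
equality. For the second take $B=1$ and $A=1-x$ with $x=\sqrt{2\delta}$, and use
$(1-x)e^x\le1-x^2/2$. The last inequality is the concavity of the logarithm.
\end{proof}

For nearby distributions, the bound $\D PQ\ge\|\sqrt P-\sqrt Q\|^2$ loses a
factor of two. The next lemma recovers this factor with different wagers. It is
needed only for the leading constant as $\delta\to1/2$.

\begin{lemma}\label{lemma.small}
If $\eps\le1/400$ and $Q$ is a distribution on $\Omega$ with $Q(T)\le\delta$,
then
\[
\sum_{j=1}^k\D{P_{u_j}}Q\ge\bigl(2-O(\eps)\bigr)\eps^2.
\]
\end{lemma}
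\begin{proof}
Let $\lambda=2\eps\le1/200$, $Y=2e^{-74\lambda}$ and $A=\lambda(1-\delta)Y$. For
$f\in\mathbb R^k$ put
\[
\Delta=A+\sum_i(e^{-f_i}-1),\qquad U=Y-\sum_if_i.
\]
We construct wagers $f_1,\dots,f_k$, all zero at the root, such that at every
node
\begin{equation}\label{eq.inv}
U>0\quad\text{and}\quad\Delta\le\lambda pU.
\end{equation}
This holds at the root. Wherever it holds,
\[
\sum_i(e^{-f_i}-1+f_i)=\Delta-A+Y-U\le Y-A-(1-\lambda)U\le2.
\]
The terms on the left are nonnegative, and therefore
\begin{equation}\label{eq.U}
U\le\frac{Y-A}{1-\lambda}\le2e^{-72\lambda},\qquad f_i\le3\text{ for all $i$}.
\end{equation}

Suppose (\ref{eq.inv}) holds at a node $v$ owned by player $j$. With all
quantities evaluated at $v$, let
\[
w=e^{-f_j},\qquad\sigma=\frac{\lambda U}{w-\lambda p}.
\]
Since $w-\lambda p\ge e^{-3}-1/200>1/24$, we have
$0<\sigma\le24\lambda U\le48\lambda$. Also
\[
w\sigma=\lambda U+\lambda p\sigma,\qquad
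w\sigma e^\sigma\le\lambda U(1+24\lambda)e^{48\lambda}\le2\lambda.
\]
For a child $v'$, let $x=p(v')-p(v)\in[-1,1]$ and set
$f_j(v')=f_j(v)-\sigma x$, leaving the other coordinates unchanged. This is a
valid step of a wager by (\ref{eq.p}). The new value of $U$ is
$U+\sigma x\ge(1-24\lambda)U>0$. The new value of $\Delta$ is
\begin{align*}
\Delta+w(e^{\sigma x}-1)
&\le\lambda pU+w\sigma x+\tfrac12w\sigma^2e^\sigma x^2\\
&\le\lambda pU+(\lambda U+\lambda p\sigma)x+\lambda\sigma x^2
=\lambda(p+x)(U+\sigma x).
\end{align*}
So (\ref{eq.inv}) holds at $v'$, and the construction is complete.

By Fact~\ref{fact.div}(2) and Fact~\ref{fact.fair},
$\sum_j\D{P_{u_j}}Q\ge A-\E_Q[\Delta]$. By (\ref{eq.inv}) and (\ref{eq.U}), this
is at least
\[
A-\delta\lambda\,\frac{Y-A}{1-\lambda}
=\lambda Y\Bigl(\eps-\frac{\lambda\delta^2}{1-\lambda}\Bigr)
\ge Y\eps^2\Bigl(2-\frac1{1-2\eps}\Bigr)
=\bigl(2-O(\eps)\bigr)\eps^2.\qedhere
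\]
\end{proof}

\section{Properties of information cost}
\paragraph{Spread lower bounds information cost}
Call a collection $\xi=\{\xi_1,\dots,\xi_k\}$ \emph{symmetric} if each $\xi_j$
is supported on $I_j$, and there are numbers $\nu_1,\dots,\nu_k$ such that
$\xi_j(z)=\nu_{|S(z)|}$ for all $j$ and all $z\in I_j$. The collection $\eta$ is
symmetric, with every $\nu_s$ equal to $2^{1-k}$.

\begin{lemma}\label{lemma.cost}
Let $\xi$ be a symmetric collection and let $a=\nu_1$. For every protocol $\Pi$,
\[
C_\xi(\Pi)\ge\frac{a(1-a)}{k-a}\,V(\Pi).
\]
\end{lemma}
\begin{proof}
Let $Q_j=P_{\xi_j}$, $r_j=\sqrt{Q_j}$, and $\bar r=\frac1k\sum_jr_j$. We have
\[
k\,C_\xi(\Pi)=\sum_{z\ne\one}\nu_{|S(z)|}\sum_{j\in S(z)}\D{P_z}{Q_j}.
\]
By Fact~\ref{fact.div}(1), the input $u_j$ contributes at least
$a\|\sqrt{P_{u_j}}-r_j\|^2$. If $z$ has $s\ge2$ zeros, then summing the same
fact over the pairs in $S(z)$ gives
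\[
\sum_{j\in S(z)}\D{P_z}{Q_j}\ge
\frac1{s-1}\sum_{\{i,j\}\subseteq S(z)}\|r_i-r_j\|^2.
\]
After summing over these $z$, each pair $\{i,j\}$ has coefficient
\[
\sum_{s=2}^k\binom{k-2}{s-2}\frac{\nu_s}{s-1}
=\frac1{k-1}\sum_{s=2}^k\binom{k-1}{s-1}\nu_s=\frac{1-a}{k-1}.
\]
Now $\sum_{i<j}\|r_i-r_j\|^2=k\sum_j\|r_j-\bar r\|^2$. With $b=k(1-a)/(k-1)$,
the Cauchy--Schwarz inequality yields
\begin{align*}
k\,C_\xi(\Pi)
&\ge\sum_j\Bigl(a\bigl\|\sqrt{P_{u_j}}-r_j\bigr\|^2+b\|r_j-\bar r\|^2\Bigr)\\
&\ge\frac{ab}{a+b}\sum_j\bigl\|\sqrt{P_{u_j}}-\bar r\bigr\|^2
\ge\frac{ka(1-a)}{k-a}\,V(\Pi).\qedhere
\end{align*}
\end{proof}

\paragraph{A protocol that reveals little}
For the upper bound we use a protocol that behaves identically on all inputs
with at least two zeros.

\begin{lemma}\label{lemma.protocol}
Let $\xi$ be any collection of distributions on the zeroes of $\AND_k$, and let
$a$ be the average over $\zeta\in\xi$ of $\zeta(\{u_1,\dots,u_k\})$. Then
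\[
\IC_{\xi,\delta}(\AND_k)\le\frac{2\eps^2}{1+\eps^2}\cdot\frac{ak}{(k-1)^2}
\qquad\text{and}\qquad
\IC_{\xi,0}(\AND_k)\le\frac a{k-1}.
\]
\end{lemma}
\begin{proof}
Assume first that $\delta>0$. Let $y:[\delta,1]\to[0,1]$ be a continuous
function, to be chosen later, such that
\begin{equation}\label{eq.y}
\int_\delta^1y(q)\,\frac{dq}q\le\ln\frac1{1-\delta}.
\end{equation}
Fix an integer $N$, put $q_t=\delta^{t/N}$, and for $t=1,\dots,N$ let
\[
\alpha_t=\int_{q_t}^{q_{t-1}}\frac{y(q)}k\,\frac{dq}q,\qquad
\beta_t=\int_{q_t}^{q_{t-1}}\frac{k-y(q)}{k(k-1)}\,\frac{dq}q.
\]
Note that $\alpha_t\le\beta_t$ and $\alpha_t+(k-1)\beta_t=\ln(q_{t-1}/q_t)$.

The protocol has $N$ rounds. In round $t$ each player independently announces
whether he buzzes. He buzzes with probability $1-e^{-\beta_t}$ if he sees a
zero, and with probability $1-e^{-\alpha_t}$ otherwise. If anyone has buzzed,
the protocol stops at the end of the round with output $0$. If nobody buzzes in
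any round, the output is $1$.

On input $\one$ the output is $1$ with probability
$\exp(-k\sum_t\alpha_t)\ge1-\delta$. On input $u_j$ the first $t$ rounds are
silent with probability $q_t$, so the output is $1$ with probability $\delta$.
On all remaining inputs every player sees a zero. These inputs have a common
transcript distribution $Q$, and $Q(T)\le\delta$ because $\beta_t\ge\alpha_t$.
Thus the error is at most $\delta$.

The executions that define $P_{u_j}$ and $Q$ differ only in the behavior of
player $j$. His bit in round $t$ indicates whether a Poisson variable, of mean
$\alpha_t$ or $\beta_t$ respectively, is nonzero. By the chain rule, data
processing, and the convexity and homogeneity of $\ell$,
\begin{equation}\label{eq.psi}
\D{P_{u_j}}Q\le\sum_{t=1}^Nq_{t-1}\,\ell(\alpha_t,\beta_t)
\le\delta^{-1/N}\int_\delta^1\psi(y(q))\,dq,
\end{equation}
where $\psi(y)=\ell\bigl(\frac yk,\frac{k-y}{k(k-1)}\bigr)$. Both $\psi$ and
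$\phi$ vanish at $1$ together with their derivatives, and for $0<y\le1$,
\[
\psi''(y)=\frac k{y(k-y)^2}\le\frac k{(k-1)^2}\,\phi''(y).
\]
Hence $\psi\le k\phi/(k-1)^2$ on $[0,1]$. Using (\ref{eq.ref}) and letting
$N\to\infty$, we obtain
\begin{equation}\label{eq.upper}
\IC_{\xi,\delta}(\AND_k)\le\frac{ak}{(k-1)^2}\int_\delta^1\phi(y(q))\,dq.
\end{equation}

Now let $\rho=\delta/(1-\delta)$ and $y(q)=\rho q/(1-\rho+\rho q)$. Since
$1-\rho+\rho\delta=1-\delta$, condition (\ref{eq.y}) holds with equality, and
$y(q)\ge\rho^2$. The inequality $\ln y\le2(y-1)/(1+y)$ for $0<y\le1$ gives
$\phi(y)\le(1-y)^2/(1+y)$. Therefore
\[
\int_\delta^1\phi(y(q))\,dq
\le\frac{(1-\rho)^2}{1+\rho^2}\int_\delta^1\frac{dq}{(1-\rho+\rho q)^2}
=\frac{(1-\rho)^2}{1+\rho^2}=\frac{2\eps^2}{1+\eps^2}.
\]

For zero error, run the protocol with $y\equiv0$ and with a small $\tau>0$ in
place of $\delta$. If nobody buzzes, players $1$ and $2$ reveal the whole input,
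and the output is its $\AND$. This protocol never errs. The last step is reached
with probability at most $\tau$ on each zero of $\AND_k$, so it adds at most
$\tau k\ln2$ to the cost. Since $\psi(0)=1/(k-1)$, inequality (\ref{eq.psi})
bounds the total cost by $a\tau^{-1/N}/(k-1)+\tau k\ln2$. Let $N\to\infty$ and
then $\tau\to0$. This proves the second bound, and with it the case $\delta=0$
of the first.
\end{proof}

\paragraph{Removing the conditioning}
The last two lemmas of this section are used only for the leading constant. Let
$\mu_k=\frac1k\sum_j\zeta_j$, so that $\mu_k(z)=|S(z)|/(k2^{k-1})$.

\begin{lemma}\label{lemma.uncond}
For every protocol $\Pi$,
\[
C_\eta(\Pi)\le C_{\mu_k}(\Pi)\le\Bigl(1+\frac{4(2+\ln k)}k\Bigr)C_\eta(\Pi).
\]
\end{lemma}
\begin{proof}
Let $Q_j=P_{\zeta_j}$, $r_j=\sqrt{Q_j}$ and $Q=\frac1k\sum_jQ_j$. By
(\ref{eq.ref}),
\[
C_{\mu_k}(\Pi)-C_\eta(\Pi)=\frac1k\sum_j\D{Q_j}Q\ge0.
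\]
Let $Q_{ij}$ be the transcript distribution on a uniform input from
$I_i\cap I_j$. Under $\zeta_i$ the input bits are independent, and
$I(Z_j;\Pi(Z))\ge\frac12\D{Q_{ij}}{Q_i}$ for $j\ne i$. So
$\sum_{j\ne i}\D{Q_{ij}}{Q_i}\le2C_{\zeta_i}(\Pi)$. Summing over $i$ and applying
Fact~\ref{fact.div}(1) gives
\[
\sum_{i<j}\|r_i-r_j\|^2\le2k\,C_\eta(\Pi).
\]
Since $Q_j\le kQ$, Fact~\ref{fact.div}(3) and the convexity of
$\|r_j-\sqrt Q\|^2$ in $Q$ imply
\[
\frac1k\sum_j\D{Q_j}Q\le\frac{2+\ln k}{k^2}\sum_{i,j}\|r_i-r_j\|^2
\le\frac{4(2+\ln k)}k\,C_\eta(\Pi).\qedhere
\]
\end{proof}

\paragraph{Adding a player}
Let $c_k(\delta)=k2^{k-1}\,\IC_{\mu_k,\delta}(\AND_k)$.

\begin{lemma}\label{lemma.mono}
$c_{k+1}(\delta)\le c_k(\delta)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be a $\delta$-error protocol for $\AND_k$ and let $Q=P_{\mu_k}$. Then
$Q(T)\le\delta$. Define a protocol $\Pi'$ for $\AND_{k+1}$ on the same tree,
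with player $k+1$ silent. The other players all see $z_{k+1}$. If it is $1$,
they run $\Pi$. If it is $0$, the owner of each node chooses a child according
to the conditional probabilities of $Q$, so the transcript has distribution $Q$.
This protocol has error at most $\delta$, and (\ref{eq.ref}) gives
\[
(k+1)2^k\,C_{\mu_{k+1}}(\Pi')\le\sum_{z\in\{0,1\}^k\setminus\{\one\}}
|S(z)|\,\D{P_z}Q=k2^{k-1}\,C_{\mu_k}(\Pi).\qedhere
\]
\end{proof}

\section{The informational complexity of AND}
We now combine the results of the last two sections.

\begin{thm}\label{thm.main}
For all $k\ge2$ and $0\le\delta<1/2$, with $\eps=1-2\delta$,
\[
\frac{\max\{\eps\ln(1+\eps),\,1-\delta-\sqrt{2\delta}\}}{k\,(2^{k-1}+1)}
\le\IC_{\eta,\delta}(\AND_k)\le
\frac{2\eps^2}{1+\eps^2}\cdot\frac k{(k-1)^2\,2^{k-1}}.
\]
In particular, $\IC_{\eta,\delta}(\AND_k)=\Theta\bigl((1-2\delta)^2/(k2^k)\bigr)$.
For zero error,
\[
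\frac1{k\,(2^{k-1}+1)}\le\IC_{\eta,0}(\AND_k)\le\frac1{(k-1)\,2^{k-1}}.
\]
\end{thm}
\begin{proof}
Let $a=2^{1-k}$. The upper bounds are Lemma~\ref{lemma.protocol}. Since
$ka\le1$, we have $k(1-a^2)\ge k-a$, and so
\[
\frac{a(1-a)}{k-a}\ge\frac a{k(1+a)}=\frac1{k\,(2^{k-1}+1)}.
\]
The lower bounds follow from Lemma~\ref{lemma.cost} and
Corollary~\ref{cor.kappa}.
\end{proof}

\paragraph{Remark}
The same lemmas give $\IC_{\xi,\delta}(\AND_k)=\Theta(\nu_1\eps^2/k)$ for every
symmetric collection with $\nu_1\le1/2$. For example, if the free bits of each
$\zeta_j$ are zero independently with probability $\theta\ge1/k$, the complexity
is $\Theta\bigl((1-\theta)^{k-1}\eps^2/k\bigr)$.

\begin{thm}\label{thm.constant}
Uniformly in $k$ and $\delta$,
\begin{align*}
k2^{k-1}\,\IC_{\eta,\delta}(\AND_k)&=1+O\Bigl(\sqrt\delta+\frac1k\Bigr),\\
k2^{k-1}\,\IC_{\eta,\delta}(\AND_k)
&=2\eps^2\Bigl(1+O\Bigl(\eps+\frac{\ln k}k\Bigr)\Bigr).
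\end{align*}
Moreover, for each $\delta$ the limit
$c(\delta)=\lim_{k\to\infty}k2^{k-1}\,\IC_{\eta,\delta}(\AND_k)$ exists, and
$\kappa(\delta)\le c(\delta)\le2\eps^2/(1+\eps^2)$.
\end{thm}
\begin{proof}
Theorem~\ref{thm.main} gives the first estimate and the upper bound in the
second. For the lower bound in the second we may assume $\eps\le1/400$. Let
$\Pi$ be a $\delta$-error protocol and let $Q=P_{\mu_k}$. Keeping only the
inputs $u_j$ and applying Lemma~\ref{lemma.small}, we get
\[
k2^{k-1}\,C_{\mu_k}(\Pi)\ge\sum_j\D{P_{u_j}}Q\ge\bigl(2-O(\eps)\bigr)\eps^2.
\]
Lemma~\ref{lemma.uncond} transfers this bound to $C_\eta(\Pi)$.

The nonnegative sequence $c_k(\delta)$ converges by Lemma~\ref{lemma.mono}. By
Lemma~\ref{lemma.uncond}, $k2^{k-1}\IC_{\eta,\delta}(\AND_k)$ has the same
limit. The bounds on the limit come from Theorem~\ref{thm.main}.
\end{proof}

Since $\ln(1+\eps)\ge2\eps/(2+\eps)$, the two bounds on $c(\delta)$ differ by a
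factor of at most $(2+\eps)/(1+\eps^2)<2.12$. We have not determined
$c(\delta)$ exactly for $0<\delta<1/2$. A natural candidate is the minimum of
the integral in (\ref{eq.upper}) subject to (\ref{eq.y}), which we have shown
only to be an upper bound.

\section{A counterexample to the direct-sum theorem}
We view an input to $\DISJ_{n,k}$ as a $k\times n$ matrix, with row $j$ on the
forehead of player $j$. The value is $1$ if some column equals $\one$. For a
collection $\xi$ of distributions on columns, let $\xi^n$ be the collection of
all products of $n$ members of $\xi$. In the NIH model, the direct-sum theorem
of \cite{bjks04} gives
\[
\IC_{\xi^n,\delta}(\DISJ_{n,k})\ge n\cdot\IC_{\xi,\delta}(\AND_k)
\]
whenever $\xi$ consists of product distributions supported on the zeroes of
$\AND_k$. These are the two properties for which $\eta$ was chosen in
\cite{llsw14}. In the NOF model they do not suffice, even if we allow a loss by
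an arbitrary function of $k$ and $\delta$.

\begin{thm}\label{thm.sum}
For every $k\ge3$ there is a collection $\xi$ of product distributions on the
zeroes of $\AND_k$ such that, for all $n$ and all $0\le\delta<1/2$,
\[
\IC_{\xi,\delta}(\AND_k)\ge\frac{\kappa(\delta)}{16(k-1)}
\qquad\text{and}\qquad
\IC_{\xi^n,\delta}(\DISJ_{n,k})\le\ln(n+1).
\]
\end{thm}
\begin{proof}
For $i<k$, let $w_i$ be the input with $S(w_i)=\{i,k\}$. Let $\xi$ consist of
the $2(k-1)$ uniform distributions on the pairs $\{u_i,w_i\}$ and
$\{u_k,w_i\}$. Each has a single random bit, so it is a product distribution.

By Fact~\ref{fact.div}(1) and the inequality
$\|x\|^2+\|y\|^2\ge\frac12\|x-y\|^2$, the cost of a protocol under the uniform
distribution on $\{z,z'\}$ is at least $\frac14\|\sqrt{P_z}-\sqrt{P_{z'}}\|^2$.
Applying the same inequality to the two pairs that contain $w_i$, we get
\[
C_\xi(\Pi)\ge\frac1{2(k-1)}\sum_{i<k}\frac18
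\bigl\|\sqrt{P_{u_i}}-\sqrt{P_{u_k}}\bigr\|^2\ge\frac{V(\Pi)}{16(k-1)}.
\]
Corollary~\ref{cor.kappa} gives the first bound.

For the second bound we describe a deterministic protocol that is correct on
all inputs. Player $3$ announces whether some column has zeros in both row $1$
and row $2$. If so, players $1$ and $2$ reveal the whole matrix. If not, player
$1$ announces the number $N$ of columns that have ones in rows $2,\dots,k$.
Player $2$ counts the number $N'$ of columns that have a zero in row $1$ and
ones in rows $3,\dots,k$. Each of these has a one in row $2$, so the number of
all-one columns is $N-N'$, and player $2$ announces the answer.

Under a distribution in $\xi^n$, no column has zeros in both of the first two
rows, and no column equals $\one$. The transcript is then determined by
$N\in\{0,\dots,n\}$, so its entropy is at most $\ln(n+1)$.
\end{proof}

By Lemma~\ref{lemma.protocol}, every collection on the zeroes of $\AND_k$ has
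informational complexity $O(\eps^2/k)$. The direct-sum theorem therefore fails
for a collection that is, up to a constant factor, as hard as possible for one
copy. Theorem~\ref{thm.sum} makes no claim about the direct sum for $\eta$
itself, and our results give no new lower bound for disjointness.

\begin{thebibliography}{AGHSS22}

\bibitem[ABDR04]{abdr04}
A.~Ambainis, H.~Buhrman, Y.~Dodis, and H.~R\"ohrig.
Multiparty quantum coin flipping. In \emph{CCC}, 2004.

\bibitem[AGHSS22]{aghss22}
N.~Alon, B.~Gunby, X.~He, E.~Shmaya, and E.~Solan.
Identifying the deviator. arXiv:2203.03744, 2022.

\bibitem[BGPW13]{bgpw13}
M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein.
From information to exact communication. In \emph{STOC}, pages 151--160, 2013.

\bibitem[BJKS04]{bjks04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
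\emph{J. Comput. Syst. Sci.}, 68:702--732, 2004.

\bibitem[BO15]{bo15}
M.~Braverman and R.~Oshman.
On information complexity in the broadcast model. In \emph{PODC}, 2015.

\bibitem[Bur84]{bur84}
D.~L. Burkholder.
Boundary value problems and sharp inequalities for martingale transforms.
\emph{Ann. Probab.}, 12:647--702, 1984.

\bibitem[CFL83]{cfl83}
A.~Chandra, M.~Furst, and R.~Lipton.
Multi-party protocols. In \emph{STOC}, 1983.

\bibitem[CKS03]{cks03}
A.~Chakrabarti, S.~Khot, and X.~Sun.
Near-optimal lower bounds on the multi-party communication complexity of set
disjointness. In \emph{CCC}, 2003.

\bibitem[CSWY01]{cswy01}
A.~Chakrabarti, Y.~Shi, A.~Wirth, and A.~Yao.
Informational complexity and the direct sum problem for simultaneous message
complexity. In \emph{FOCS}, 2001.

\bibitem[CT06]{ct06}
T.~Cover and J.~Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

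\bibitem[FHLY19]{fhly19}
Y.~Filmus, H.~Hatami, Y.~Li, and S.~You.
Information complexity of the AND function in the two-party and multi-party
settings. \emph{Algorithmica}, 81:4200--4237, 2019.

\bibitem[Gro94]{gro94}
V.~Grolmusz.
The BNS lower bound for multi-party protocols is nearly optimal.
\emph{Inf. Comput.}, 112:51--54, 1994.

\bibitem[Gro09]{gro09}
A.~Gronemeier.
Asymptotically optimal lower bounds on the NIH-multi-party information
complexity of the AND-function and disjointness. In \emph{STACS}, 2009.
arXiv:0902.1609.

\bibitem[Jay09]{jay09}
T.~S. Jayram.
Hellinger strikes back: A note on the multi-party information complexity of AND.
In \emph{APPROX-RANDOM}, 2009.

\bibitem[KJ26]{kj26}
H.~Kazemi and V.~Jog.
Tight information complexity of the coin problem in the broadcast model.
arXiv:2608.02776, 2026.

\bibitem[KLS86]{kls86}
Yu.~M. Kabanov, R.~Sh. Liptser, and A.~N. Shiryaev.
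On the variation distance for probability measures defined on a filtered space.
\emph{Probab. Theory Related Fields}, 71:19--35, 1986.

\bibitem[LLSW14]{llsw14}
T.~Lee, N.~Leonardos, M.~Saks, and F.~Wang.
Hellinger volume and number-on-the-forehead communication complexity.
arXiv:1407.5425, 2014.

\bibitem[RY15]{ry15}
A.~Rao and A.~Yehudayoff.
Simplified lower bounds on the multiparty communication complexity of
disjointness. In \emph{CCC}, 2015.

\bibitem[She14]{she14}
A.~A. Sherstov.
Communication lower bounds using directional derivatives.
\emph{J. ACM}, 61(6), 2014.

\end{thebibliography}
\end{document}
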